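\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\X}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Decorated character varieties and Painlev\'e cubics]
{An elementary approach to decorated character varieties and Painlev\'e monodromy manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Chekhov, Mazzocco and Rubtsov that the decorated character variety of a surface with bordered cusps is a Poisson manifold with brackets of cluster type, and that its Poisson algebra contains the Painlev\'e monodromy manifolds. The bracket is built by counting intersections of arcs. Skew-symmetry shows that it is well defined, and a single chart gives the Jacobi identity. The nine Painlev\'e cubics all come from the Fricke identity for three $2\times2$ matrices which are allowed to be singular, and their brackets are read off from two chord diagrams. We also recover the confluence procedure.
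\end{abstract}

\maketitle

\section{Introduction}

Each Painlev\'e equation governs the isomonodromic deformations of a rank two linear system, whose monodromy and Stokes data form an affine cubic surface \cite{SvdP}. For the sixth equation this surface is a character variety of the four-holed sphere. In the nine other cases, Chekhov, Mazzocco and Rubtsov \cite{CMR} replaced the irregular singularities by holes with {\it bordered cusps}, introduced the {\it decorated character variety}, and found the cubic inside its Poisson algebra. The aim of this paper is to prove their result by elementary means.

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $s$ holes and $n\geq1$ cusps. We draw each cusp as a small closed interval in $\partial\Sigma$, called a {\it window}. We leave aside the disc with $n\le 2$, for which the variety below is empty or $\C^*$. An {\it arc} is a path with ends in the windows. Arcs up to homotopy, with the ends sliding in the windows, form a groupoid $\mathfrak U$. The {\it boundary arc} $b_j$ runs from the cusp $j$ along $\partial\Sigma$, in the positive direction, to the next cusp. Put
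$$
\cR={\rm Hom}(\mathfrak U,SL_2(\C)),\qquad
K=\begin{pmatrix}0&0\\-1&0\end{pmatrix},\qquad u(t)=1+tK .
$$
The group $U^n$, where $U=\{u(t)\}$, acts on $\cR$ by $\rho(\gamma)\mapsto u_i\rho(\gamma)u_j^{-1}$ for $\gamma$ going from $i$ to $j$. The {\it $\lambda$-lengths} $\lambda_\gamma=\Tr(\rho(\gamma)K)$ are invariant, and so are the traces $G_h$ of the monodromies around the holes $h$ without cusps. Reversing $\gamma$ changes the sign of $\lambda_\gamma$. The decorated character variety is
$$
\X=\{\rho\in\cR:\ D\neq0\}/U^n,\qquad D=\lambda_{b_1}\cdots\lambda_{b_n}.
$$
The condition $D\ne0$ is implicit in \cite{CMR}, where the $\lambda_{b_j}$ are exponentials. Without it the quotient need not be a manifold (Remark \ref{rem:sharp}).

A {\it complete lamination} $T$ is a family of disjoint simple arcs, including the boundary arcs, which cuts $\Sigma$ into triangles and monogons, each monogon surrounding one hole without cusps. To get one, enclose those holes in loops based at a cusp, cut the rest into a polygon and draw diagonals. For arcs $\alpha,\beta$ with distinct ends we set
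$$
\sigma(\alpha,\beta)=\sum{\rm sign}(a-b).
$$
The sum is over the ends $a$ of $\alpha$ and $b$ of $\beta$ which lie in a common window, and each window is ordered by the orientation of $\partial\Sigma$.

The nine Painlev\'e surfaces have genus zero and are listed in Table \ref{tab}. There, with $\{i,j,k\}=\{1,2,3\}$,
\begin{align*}
\Phi_{\epsilon_1\epsilon_2\epsilon_3}={}&x_1x_2x_3+\sum_{i=1}^3\Big(\epsilon_ix_i^2-(G_iG_\infty+\epsilon_iG_jG_k)x_i+\epsilon_j\epsilon_kG_i^2\Big)\\
&+G_\infty^2+G_1G_2G_3G_\infty-4\epsilon_1\epsilon_2\epsilon_3,\\
\Psi={}&x_1x_2x_3+x_1^2-(G_1G_\infty+G_2G_3)x_1+(x_2-G_1G_3)(x_2-G_2G_\infty).
\end{align*}
These are the cubics of \cite[Section 5]{CMR}, before the redundant parameters are given constant values. Let $\Lambda$ be the ring of Laurent polynomials in those $G$'s that are not set to zero, except that $G_i$ is not inverted when $\epsilon_i=1$ in $\Phi$.

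\begin{table}[h]
\begin{tabular}{|c||c|l|c|}\hline
Equation & Cusps on the holes & Polynomial $\phi$ & Model\\ \hline
$PV$ & $(0,0,2)$ & $\Phi_{110}$ & I, BBP\\ \hline
$PV_{deg}$ & $(0,0,1)$ & $\Phi_{110}$,\ $G_3=0$ & I, BBS\\ \hline
$PIV$ & $(0,4)$ & $\Phi_{100}$ & I, BPP\\ \hline
$PII^{FN}$ & $(0,3)$ & $\Phi_{100}$,\ $G_3=0$ & I, BPS\\ \hline
$PII^{JM}$ & $(6)$ & $\Phi_{000}$ & I, PPP\\ \hline
$PI$ & $(5)$ & $\Phi_{000}$,\ $G_3=0$ & I, PPS\\ \hline
$PIII^{D_6}$ & $(2,2)$ & $\Psi$ & II, BPP\\ \hline
$PIII^{D_7}$ & $(2,1)$ & $\Psi$,\ $G_3=0$ & II, BPS\\ \hline
$PIII^{D_8}$ & $(1,1)$ & $\Psi$,\ $G_1=G_3=0$ & II, BSS\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{The last column is explained in Section \ref{se:cubics}.}\label{tab}
\end{table}

As in \cite[Section 5]{CMR}, on each hole with $k$ cusps we choose $\lfloor k/2\rfloor$ boundary arcs with no cusp in common, and call them {\it frozen}. Let $\cC\subset\C[\X]$ be the algebra of functions which Poisson commute with the frozen $\lambda$-lengths. For $PIII^{D_8}$ we keep only the functions of even degree at each cusp, where the degree of $\lambda_\gamma$ at a cusp is the number of ends of $\gamma$ there. This passage to a twofold quotient is not mentioned in \cite{CMR}, but it is necessary (Remark \ref{rem:sharp}).

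\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] $\X$ is a smooth irreducible affine variety of dimension $6g-6+3s+2n$.
\item[(b)] For every complete lamination $T$, the functions $\lambda_\alpha$, $\alpha\in T$, and $G_h$ identify the open set $\X_T$ on which these $\lambda_\alpha$ are nonzero with $(\C^*)^T\times\C^{s_0}$. Here $s_0$ is the number of holes without cusps.
\item[(c)] $\X$ has a unique Poisson structure such that the $G_h$ are Casimirs and, for every $T$,
\begin{equation}\label{cluster}
\{\lambda_\alpha,\lambda_\beta\}=\tfrac14\,\sigma(\alpha,\beta)\,\lambda_\alpha\lambda_\beta,\qquad \alpha\neq\beta\in T.
\end{equation}
It agrees with the Weil--Petersson bracket of the shear coordinates.
\item[(d)] In each case of Table \ref{tab}, $\cC\simeq\Lambda[x_1,x_2,x_3]/(\phi)$. The ring $\Lambda$ is Poisson central in $\cC$, and
\begin{equation}\label{nambu}
\{x_1,x_2\}=\frac{\partial\phi}{\partial x_3},\qquad
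\{x_2,x_3\}=\frac{\partial\phi}{\partial x_1},\qquad
\{x_3,x_1\}=\frac{\partial\phi}{\partial x_2}.
\end{equation}
\end{itemize}
\end{theorem}

Several routes to (a)--(c) are known. The original one \cite{CMR,ChM} goes through hyperbolic geometry, shear coordinates and their flips, in the spirit of \cite{Penner,FG,GSV}. One can also perform a Poisson reduction of the Fock--Rosly $r$-matrix bracket \cite{FR,CMR2}, start from the quasi-Poisson brackets of \cite{MT,Nie,LBS}, or take the classical limit of a skein algebra \cite{Muller,LP}. The different notions of decoration are compared in \cite{FMN}. Part (d) is obtained in \cite{CMR} one equation at a time from limits of shear coordinates, with details given in some of the cases. A cluster derivation of the cubics is in \cite{Hikami}.

Our proof rests on two observations. First, once a Hamiltonian vector field is written down for each $\lambda$-length, skew-symmetry forces the bracket to be well defined, and the Jacobi identity is evident in any one chart $\X_T$. So we need no flips, Yang--Baxter equation, reduction theorem or quantisation. Second, the coefficients $\epsilon_i$ of the cubics are {\it determinants}. A pair of cusps gives a matrix of rank one and a single cusp gives a nilpotent matrix, so that one trace identity covers all nine cases.

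The ingredients themselves are not new. The vector fields are Goldman's twists \cite{Gold} taken along arcs. The intersection formula \eqref{bracket} is the form that the formulae of \cite{MT,Nie,LBS} take on $\lambda$-lengths, and the treatment of endpoints follows the skew-symmetrisation in \cite{MT}. Our gauge fixing is that of \cite{CMR2}. The corner coordinates are Penner's $h$-lengths \cite{Penner}, used with matrices as in \cite{FG,MW}. The trace identity is due to Fricke and Vogt; see \cite{Gold2}, and \cite{BR} for a $GL_2$ version. Singular limits of monodromy matrices also occur in \cite{MM}. We prove all of these facts in the form in which we need them.

This paper is organized as follows. Section \ref{se:fricke} contains the trace identity. In Section \ref{se:variety} we prove (a) and (b), in Section \ref{se:poisson} we prove (c), and in Section \ref{se:cubics} we prove (d). Section \ref{se:confluence}, on which the theorem does not depend, treats confluence. The Appendix makes the comparison with shear coordinates.

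\section{The Painlev\'e cubics and the Fricke identity}\label{se:fricke}

For arbitrary complex $2\times2$ matrices $A_1,A_2,A_3$ put
$$
\epsilon_i=\det A_i,\qquad t_i=\Tr A_i,\qquad t_{ij}=\Tr A_iA_j,\qquad t_{123}=\Tr A_1A_2A_3 .
$$
We use two dictionaries:
\begin{align}
(x_1,x_2,x_3;\,G_1,G_2,G_3,G_\infty)&=(t_{23},\,t_{13},\,t_{12};\ t_1,\,t_2,\,t_3,\,t_{123}),\tag{I}\\
(x_1,x_2,x_3;\,G_1,G_2,G_3,G_\infty)&=(t_{123},\,t_2t_3-t_{23},\,t_1;\ t_2,\,t_{12},\,t_3,\,t_{13}).\tag{II}
\end{align}
Both are invertible polynomial changes of variables. Let $F$ be $\Phi_{\epsilon_1\epsilon_2\epsilon_3}$ written in the $t$'s by means of (I). For $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,0,0)$ we have
$$
F=t_{123}t_1(t_2t_3-t_{23})+t_{123}^2-(t_2t_{13}+t_3t_{12})t_{123}+t_{23}(t_{23}-t_2t_3+t_{12}t_{13}),
$$
and this is $\Psi$ in the dictionary (II). Thus the $PIII^{D_6}$ and $PIV$ cubics are two ways of slicing the same hypersurface.

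\begin{lemma}\label{fricke}
The trace of any word in $A_1,A_2,A_3$ is a polynomial in the seven $t$'s and the three $\epsilon$'s. Ten given numbers arise in this way from a triple of matrices if and only if $F=0$.
\end{lemma}

\begin{proof}
The Cayley--Hamilton identity and its polarisation,
$$
A_i^2=t_iA_i-\epsilon_i,\qquad A_iA_j+A_jA_i=t_iA_j+t_jA_i+t_{ij}-t_it_j,
$$
reduce every word to a combination of words with strictly increasing indices. This proves the first claim.

The traceless parts $a_i=A_i-t_i/2$ have the Gram matrix $\Gamma=(\Tr a_ia_j)$, with $\Gamma_{ii}=t_i^2/2-2\epsilon_i$ and $\Gamma_{ij}=t_{ij}-t_it_j/2$. Moreover
$$
\Tr a_1a_2a_3=\tau:=t_{123}-\tfrac12(t_1t_{23}+t_2t_{13}+t_3t_{12}-t_1t_2t_3).
$$
Expanding the determinant gives $F=\tau^2+\frac12\det\Gamma$. Now $\Tr a_1a_2a_3$ is an alternating form on the three-dimensional space $\mathfrak{sl}_2$, so its square is a constant multiple of the Gram determinant. The standard basis shows that the constant is $-\frac12$. Hence $F=0$.

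Conversely, every complex symmetric $3\times 3$ matrix $\Gamma$ is the Gram matrix of three elements $a_i\in\mathfrak{sl}_2$. If $F=0$ then $\Tr a_1a_2a_3=\pm\tau$, and replacing all $a_i$ by $-a_i$ if necessary gives the sign $+$. Take $A_i=a_i+t_i/2$.
\end{proof}

\begin{lemma}\label{one}
In a Poisson algebra without zero divisors, let $\phi(x_1,x_2,x_3)=0$, where the coefficients of $\phi$ commute with the $x_i$. If one of the relations \eqref{nambu} holds with nonzero right-hand side, then all three hold.
\end{lemma}

\begin{proof}
If $\{x_1,x_2\}=\partial_3\phi\ne0$, then $0=\{\phi,x_1\}=\partial_3\phi\,(\{x_3,x_1\}-\partial_2\phi)$. The third relation follows in the same way from $\{\phi,x_2\}=0$.
\end{proof}

\section{Coordinates on the decorated character variety}\label{se:variety}

Put $w(\lambda)=\left(\begin{smallmatrix}0&-\lambda\\1/\lambda&0\end{smallmatrix}\right)$, so that $w(\lambda)^{-1}=w(-\lambda)$. The formula
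\begin{equation}\label{bruhat}
u(x)\,w(\lambda)\,u(y)=\begin{pmatrix}\lambda y&-\lambda\\ \lambda^{-1}-\lambda xy&\lambda x\end{pmatrix}
\end{equation}
shows that every $M\in SL_2(\C)$ with $\lambda=\Tr(MK)\neq0$ has a unique such factorisation. For an arc $\alpha$ with $\lambda_\alpha\ne0$, initial end $a$ and final end $a'$, we may therefore write
$$
\rho(\alpha)=u(\xi_a)\,w(\lambda_\alpha)\,u(-\xi_{a'}).
$$
The numbers $\xi$ attached to the ends do not depend on the orientation of $\alpha$. The element $u(t)$ acting at a cusp adds $t$ to all the $\xi$'s at that cusp.

\begin{proof}[Proof of Theorem \ref{main}(a),(b)]
The surface retracts onto a graph whose vertices are the cusps. This graph has $N=n-\chi(\Sigma)=2g+s+n-2$ edges, so $\cR\simeq SL_2(\C)^N$. Each orbit in $\{D\neq0\}$ has exactly one point at which $\xi=0$ at the initial end of every $b_j$. If $S$ is the set of these points, then $\{D\ne0\}\simeq U^n\times S$. So $\X\simeq S$ is smooth, affine and irreducible, of dimension $3N-n=6g-6+3s+2n$. It is nonempty by (b), which we now prove.

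The surface also retracts onto the union of the arcs and triangles of $T$. A representation is thus a choice of matrices $\rho(\alpha)$, $\alpha\in T$, with product $1$ around each triangle. Modulo $U^n$, these matrices amount to the $\lambda_\alpha$ and the differences of $\xi$ between consecutive ends in a window. There is one such difference for each corner of each triangle or monogon.

Consider a triangle whose cyclically oriented sides have $\lambda$-lengths $p,q,r$, and whose corners carry the differences $h_1,h_2,h_3$. Its relation is
$$
w(p)\,u(h_1)\,w(q)=u(-h_3)\,w(-r)\,u(-h_2).
$$
The left-hand side equals $\left(\begin{smallmatrix}-p/q&-pqh_1\\0&-q/p\end{smallmatrix}\right)$. By \eqref{bruhat} the relation is equivalent to
\begin{equation}\label{corners}
h_1=-\frac r{pq},\qquad h_2=-\frac p{qr},\qquad h_3=-\frac q{rp}.
\end{equation}
A monogon bounded by $\alpha$ imposes no relation, and its corner is determined by $G_h=\Tr\rho(\alpha)=\lambda_\alpha(\xi_a-\xi_{a'})$. Hence the $\lambda_\alpha\in\C^*$ and $G_h\in\C$ can be chosen freely, and they determine the point of $\X_T$ by regular formulae.
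\end{proof}

\begin{remark}
By (b), every regular function is a Laurent polynomial in the $\lambda$-lengths of any $T$, with coefficients polynomial in the $G_h$. When an arc of $T$ is flipped, one corner becomes a sum of two or three corners. By \eqref{corners} this is, up to signs, the Ptolemy relation or the generalized exchange relation of \cite{CMR}.
\end{remark}

\begin{lemma}\label{gen}
The algebra $\C[\X]$ is generated by the $\lambda$-lengths and $D^{-1}$.
\end{lemma}

\begin{proof}
Let $e_1,e_2$ be the standard basis of $\C^2$ and let $\la\,,\ra$ be the determinant, so that $\lambda_\gamma=\la e_2,\rho(\gamma)e_2\ra$. On $S$ we have $\rho(b_j)e_2=-\lambda_{b_j}e_1$. So if $\gamma$ goes from $i$ to $j$, the $\lambda$-lengths of $\gamma$, $\gamma b_j$, $b_i^{-1}\gamma$ and $b_i^{-1}\gamma b_j$ are the four entries of $\rho(\gamma)$, up to signs and factors $\lambda_{b_i},\lambda_{b_j}$. These entries and $D^{-1}$ generate $\C[S]$.
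\end{proof}

\section{The Poisson structure}\label{se:poisson}

Two arcs are {\it in general position} if they cross transversally and their ends are distinct interior points of the windows. A crossing $p$ splits them as $\alpha=\alpha'\alpha''$ and $\beta=\beta'\beta''$. Its sign $\nu_p$ is $+1$ if the tangent vectors of $\alpha$ and $\beta$, in this order, form a positive basis, and $-1$ otherwise. We shall show that
\begin{equation}\label{bracket}
\{\lambda_\alpha,\lambda_\beta\}=\sum_p\nu_p\Big(\lambda_{\alpha'\beta''}\lambda_{\beta'\alpha''}-\tfrac12\lambda_\alpha\lambda_\beta\Big)+\tfrac14\sigma(\alpha,\beta)\lambda_\alpha\lambda_\beta
\end{equation}
defines a Poisson bracket. The right-hand side is skew-symmetric, because $\nu_p$ and $\sigma$ are.

\begin{lemma}\label{twist}
For every arc $\alpha$ there is a derivation $V_\alpha$ of $\C[\X]$ such that $V_\alpha\lambda_\beta$ is the right-hand side of \eqref{bracket} for all $\beta$ in general position with $\alpha$. It annihilates every $G_h$.
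\end{lemma}

\begin{proof}
Represent each element of $\mathfrak U$ by a path $\beta$, transverse to $\alpha$, whose ends are at the {\it first} points of their windows. Put
\begin{equation}\label{delta}
\delta^-\rho(\beta)=\sum_p\nu_p\Big(\rho(\beta'\alpha'')\,K\,\rho(\alpha'\beta'')-\tfrac12\lambda_\alpha\,\rho(\beta)\Big).
\end{equation}
Fix a lift of $\beta$ to the universal cover. The term in parentheses depends only on the lift of $\alpha$ that it meets at $p$. The total coefficient of each lift of $\alpha$ is its algebraic intersection number with the lift of $\beta$. Since the lifts of $\alpha$ end on the boundary, away from the ends of $\beta$, these numbers depend only on the homotopy class of $\beta$. So $\delta^-\rho$ is a function on $\mathfrak U$. By construction
$$
\delta^-\rho(\beta_1\beta_2)=\delta^-\rho(\beta_1)\,\rho(\beta_2)+\rho(\beta_1)\,\delta^-\rho(\beta_2).
$$
Also $\Tr(\delta^-\rho(\beta)\,\rho(\beta)^{-1})=0$, because $\rho(\alpha'\beta'')\rho(\beta)^{-1}\rho(\beta'\alpha'')=\rho(\alpha)$. Thus $\delta^-$ is a polynomial vector field on $\cR$. Define $\delta^+$ in the same way with the {\it last} points of the windows, and set $V_\alpha=\frac12(\delta^-+\delta^+)$.

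As $K$ has rank one, $\Tr(MKM'K)=\Tr(MK)\Tr(M'K)$. So each crossing contributes $\nu_p(\lambda_{\alpha'\beta''}\lambda_{\beta'\alpha''}-\frac12\lambda_\alpha\lambda_\beta)$ to $\delta^\pm\lambda_\beta$. Now let $\beta$ be in general position with $\alpha$. To compute $\delta^\pm\lambda_\beta$ we must drag its ends along the windows. Each pair of ends $a$ of $\alpha$ and $b$ of $\beta$ in a common window then creates one new crossing, for $\delta^-$ if $a<b$ and for $\delta^+$ if $a>b$.

If both ends are initial, the new crossing has $\nu_p={\rm sign}(a-b)$, and $\alpha',\beta'$ are trivial, so the term in parentheses is $\frac12\lambda_\alpha\lambda_\beta$. The same holds if both ends are final. If one is initial and the other final, then $\nu_p=-{\rm sign}(a-b)$. In that case one of $\alpha'\beta''$, $\beta'\alpha''$ is contractible and has $\lambda=0$, so the term is $-\frac12\lambda_\alpha\lambda_\beta$. The contribution is always $\frac12{\rm sign}(a-b)\lambda_\alpha\lambda_\beta$, and averaging gives \eqref{bracket}. In particular $V_\alpha$ preserves $\C[\X]$, by Lemma \ref{gen}.

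Finally, $G_h=\Tr\rho(c\gamma c^{-1})$, where the loop $\gamma$ is so close to the hole that it misses $\alpha$. In the trace of \eqref{delta}, each crossing on $c$ cancels the corresponding crossing on $c^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
For arcs in general position we have
\begin{equation}\label{skew}
V_\alpha\lambda_\beta=-V_\beta\lambda_\alpha .
\end{equation}
The right-hand side depends only on the homotopy class of $\alpha$, and $\beta$ can be put in general position with any two given representatives of that class. By Lemma \ref{gen}, $V_\alpha$ depends only on the class of $\alpha$. So \eqref{skew} holds for all pairs of classes.

Write $f\in\C[\X]$ as a rational expression $P(\lambda_{\alpha_1},\dots,\lambda_{\alpha_m})$ whose denominator is a power of $D$, and define
$$
\{f,\cdot\,\}=\sum_i\partial_iP\cdot V_{\alpha_i}.
$$
By \eqref{skew}, this derivation sends $\lambda_\beta$ to $-V_\beta f$. It is therefore independent of the choice of $P$. We obtain a skew-symmetric biderivation of $\C[\X]$ which satisfies \eqref{bracket} and for which the $G_h$ are central.

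Arcs of a lamination do not cross, so \eqref{bracket} reduces to \eqref{cluster} for them. Hence on $\X_T$ the bracket has constant coefficients in the local coordinates $\log\lambda_\alpha$, $G_h$, and it satisfies the Jacobi identity there. Since $\X_T$ is dense, the Jacobi identity holds on $\X$, and the structure is unique. The comparison with shear coordinates is made in the Appendix.
\end{proof}

We record one special case. Let $E_j$ be the derivation generated by the diagonal matrices acting at the cusp $j$, normalised so that $E_j\lambda_\gamma$ is $\lambda_\gamma$ times the number of ends of $\gamma$ at $j$. Suppose that $b_j$ ends at the cusp $k$. It can be drawn disjoint from any given arc, with its ends last in the window $j$ and first in the window $k$. Therefore
\begin{equation}\label{euler}
\{\lambda_{b_j},\cdot\,\}=\tfrac14\lambda_{b_j}(E_j-E_k).
\end{equation}
In particular, the product of the boundary $\lambda$-lengths around a hole is a Casimir.

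\section{The monodromy manifolds}\label{se:cubics}

\subsection{Two models}
Take a disc with six intervals on its boundary, placed clockwise in one of the orders
$$
{\rm I}:\quad 1^-,1^+,2^-,2^+,3^-,3^+;\qquad\qquad
{\rm II}:\quad 1^+,2^-,2^+,1^-,3^+,3^- .
$$
Give each index $i$ one of three types.
\begin{itemize}
\item[B] (band): attach an untwisted band joining $i^-$ to $i^+$.
\item[P] (pair): make $i^-$ and $i^+$ two windows, and freeze the boundary arc between them.
\item[S] (single): merge $i^-$ and $i^+$ into one window.
\end{itemize}
Table \ref{tab} lists the order and the types of $1,2,3$ that produce each of the nine surfaces with its frozen arcs. We use the dictionary of Section \ref{se:fricke} that has the same name as the order.

A representation is given by the holonomies $g_j\in SL_2(\C)$ from the centre of the disc to the cusps, and the holonomies $A_i\in SL_2(\C)$ through the bands from $i^-$ to $i^+$. These may be chosen freely, and they are defined up to a change of basis at the centre. Modulo $U$, the matrix $g_j$ is just the nonzero vector $v_j=g_je_2$. An arc from $j$ to $k$ has
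$$
\lambda=\la v_j,Wv_k\ra ,
$$
where $W$ is the product of the matrices $A_i^{\pm1}$ of the bands that it passes through. For $i$ of type P or S define
\begin{equation}\label{rankone}
A_i=v_{i^-}\la v_{i^+},\cdot\,\ra ,
\end{equation}
where $v_{i^-}=v_{i^+}$ in type S. Then $\epsilon_i=0$ and $t_i=\la v_{i^+},v_{i^-}\ra$, which vanishes in type S. The adjugate $\bar A_i=t_i-A_i$ equals $-v_{i^+}\la v_{i^-},\cdot\,\ra$. In type B we have $\epsilon_i=1$ and $\bar A_i=A_i^{-1}$.

We now have three matrices in every case, and their seven traces are regular functions on $\X$. They can be drawn: a factor $A_iA_j$ is a chord from $i^+$ to $j^-$, and \eqref{rankone} splits a trace into the product of the $\lambda$-lengths of the resulting arcs.

The chords of the four $G$'s all follow the boundary. Each $G$ which is not zero is therefore, up to sign, one of the following: a Casimir $G_h$; a frozen $\lambda$-length; or the product of the non-frozen boundary $\lambda$-lengths of one hole. By \eqref{euler} all of them commute with $\cC$. Moreover $\pm D$ is the product of those $G$'s which are inverted in $\Lambda$.

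\subsection{Proof of Theorem \ref{main}(d)}

{\it Generators.} By \eqref{euler}, a function commutes with the frozen variables exactly when it has the same degree in $v_{i^-}$ and $v_{i^+}$ for each $i$ of type P. The seven traces have this property, and they are even in each vector of type S. So they lie in $\cC$.

Conversely, by Lemma \ref{gen}, $\cC$ is spanned by the expressions $m/D^k$, where $m$ is a monomial in $\lambda$-lengths with equally many ends at $i^-$ and $i^+$ for each $i$ of type P. The number of ends of $m$ at a cusp of type S is even. This is automatic if there is only one such cusp, and it was imposed for $PIII^{D_8}$. Match the ends at $i^-$ with those at $i^+$, and match the ends at each single cusp in pairs. The arcs of $m$ then link up into closed chains. Since
$$
\la v,Wv_{i^-}\ra\la v_{i^+},W'v'\ra=\la v,WA_iW'v'\ra ,
$$
and similarly with $-\bar A_i$ for the opposite direction, each chain is up to sign the trace of a word in the $A_i$ and $\bar A_i$. By Lemma \ref{fricke}, $\cC$ is generated by $x_1,x_2,x_3$ and $\Lambda$.

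\smallskip
{\it Relations.} By Lemma \ref{fricke} we have $\phi=0$. Conversely, every point of the hypersurface $\phi=0$ in $\C^3\times{\rm Spec}\,\Lambda$ comes from a triple of matrices with the prescribed determinants and traces. A singular matrix has the form $v\la v',\cdot\,\ra$, and a nilpotent one has the form $v\la v,\cdot\,\ra$. The resulting vectors give $D\neq0$, so they are nonzero and define a point of $\X$. Thus $\X$ maps onto the hypersurface, and the ideal of relations is the radical of $(\phi)$. The part of $\phi$ of top degree in $x$ is $x_1x_2x_3$, so $\phi$ has no repeated factor. Hence $\cC\simeq\Lambda[x_1,x_2,x_3]/(\phi)$.

\smallskip
{\it Brackets.} By Lemma \ref{one} it suffices to compute $\{x_1,x_2\}$. We use \eqref{bracket} and the Leibniz rule, drawing the chords straight in a regular hexagon.

In model I the chords are
$$
x_1:\quad 3^+\to2^-,\ \ 2^+\to3^-;\qquad\qquad x_2:\quad 3^+\to1^-,\ \ 1^+\to3^- .
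$$
The only crossing is that of $3^+\to2^-$ with $1^+\to3^-$, and it has $\nu=-1$. Reconnecting there gives the chord $3^+\to3^-$, which is $G_3$, and the chords $3^+\to1^-$, $1^+\to2^-$, $2^+\to3^-$, which make up $G_\infty$. The common ends are at $3^-$ and $3^+$. At both, the end of $x_1$ comes after that of $x_2$ in the anticlockwise direction, so $\sigma=2$. If $3^-$ and $3^+$ are merged, two more pairs of ends appear, with opposite signs. Therefore
$$
\{x_1,x_2\}=-\big(G_3G_\infty-\tfrac12x_1x_2\big)+\tfrac12x_1x_2=x_1x_2-G_3G_\infty=\partial\phi/\partial x_3 .
$$

In model II we have $x_2=\Tr\bar A_2A_3=-\la v_{2^-},v_{3^-}\ra\la v_{3^+},v_{2^+}\ra$, and the chords are
$$
x_1:\quad 1^+\to2^-,\ \ 2^+\to3^-,\ \ 3^+\to1^-;\qquad\qquad x_2:\quad 2^-\to3^-,\ \ 3^+\to2^+ .
$$
They form a zigzag without crossings. At each of $2^\pm,3^\pm$ the end of $x_1$ comes after that of $x_2$, so $\sigma=4$. Merging again adds only cancelling pairs. Therefore
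$$
\{x_1,x_2\}=x_1x_2=\partial\phi/\partial x_3 .
$$
This completes the proof. \qed

\smallskip
Since $\Lambda$ is central, giving the $G$'s numerical values yields the individual cubic surfaces with the bracket \eqref{nambu}.

\begin{remark}
One may instead ask for the functions that commute with {\it all} boundary $\lambda$-lengths. In model II this gives nothing new. In model I it means having the same degree at all cusps. For $i\in\{1,2\}$ of type P, the central unit $G_i$ has degree one at $i^\pm$ and degree zero elsewhere. So $\cC$ is a Laurent polynomial ring in these $G_i$ over the smaller algebra, and the latter is the same cubic with these $G_i$ set equal to $1$.
\end{remark}

\begin{remark}\label{rem:sharp}
The two conventions made in the Introduction cannot be dropped.

For a disc, the full quotient $\cR/U^n$ is $(\C^2\setminus0)^n/SL_2(\C)$. The configurations $v_1=(c,z)$, $v_2=\dots=v_n=(1,0)$ with different $c\ne0$ are equivalent when $z\neq0$ and inequivalent when $z=0$. So this quotient is not Hausdorff.

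For $PIII^{D_8}$ no arc is frozen, and $\cC$ consists of the invariants of the involution $v_2\mapsto-v_2$ of $\X$. At a fixed point we would have $\la v_2,v_3\ra=\la v_2,A_1v_3\ra=0$, which forces $G_\infty=0$. So each level set of $G_2,G_\infty$ in $\X$ is an unramified double cover of the cubic. The cubic is the union of the torus $x_1x_2\ne0$ and two disjoint lines, and has Euler characteristic $2$. The level set has Euler characteristic $4$, so it is not itself isomorphic to the cubic.
\end{remark}

\section{Confluence}\label{se:confluence}

The confluence scheme of \cite{CMR} is generated by two moves. {\it Cusp removal} lowers the number of cusps on a hole by one. In our models it sets $v_{i^-}=v_{i^+}$, and hence $t_i=0$. {\it Hole-hooking} cuts $\Sigma$ along a path $c$ joining two different holes and avoiding the windows. The two banks of the cut become new windows of the resulting surface $\Sigma'$.

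A representation for $\Sigma'$ gives one for $\Sigma$ if we insert $w(\mp z)$ at each crossing of $c$, the sign depending on the direction. Since $z\,w(\mp z)\to\pm K$ as $z\to0$, the $\lambda$-length or trace of a curve $\gamma$ which crosses $c$ at $k\geq1$ points behaves as
$$
z^{-k}\big(\pm\widehat\gamma+o(1)\big),\qquad \widehat\gamma=\text{the product of the $\lambda$-lengths of the pieces of }\gamma .
$$
In particular, when the band $i$ is cut, $zA_i$ tends to the matrix \eqref{rankone}. As $F$ is homogeneous of degree two in $A_i$, the limiting cubic is obtained by changing $\epsilon_i$ from $1$ to $0$. This includes $PVI\to PV$, since $PVI$ is model I with three bands. If instead the two uncusped holes of $PV$ are hooked, then $x_1,x_2,G_1,G_2$ grow like $z^{-1}$, and $z^2\Phi_{110}\to\Psi$.

\begin{prop}
Let $\Sigma$ have at least one cusp. Adding a cusp, or hooking two holes, embeds the Poisson field of rational functions on $\X(\Sigma)$ into that of the new surface.
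\end{prop}

\begin{proof}
When a cusp is added, every representation extends to the larger groupoid, and \eqref{bracket} is unchanged for the old arcs.

For hole-hooking, draw a complete lamination and the loops around the uncusped holes disjointly, with the least possible number of crossings with $c$. Send the coordinate of each curve $\gamma$ to $\widehat\gamma$, or to itself if $\gamma$ is not cut. The pieces are disjoint. The two banks list their ends in opposite orders, so the contributions of the new windows to $\sigma$ cancel. Hence \eqref{cluster} is preserved.

For injectivity we use two standard facts of surface topology. Disjoint noncontractible simple arcs belong, up to homotopy, to a complete lamination; and a family of such arcs is determined up to isotopy by their homotopy classes and multiplicities. By minimality no piece is contractible. So by Theorem \ref{main}(b) the image of a monomial determines its family of pieces, and regluing along $c$ recovers the monomial. Distinct monomials thus go to distinct monomials in the new coordinates.
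\end{proof}

\begin{remark}
The remaining inclusion of \cite{CMR}, that of $PVI$ into $PV$, also has a matrix form (compare \cite{Klimes}). In the $PV$ model put $d=G_3G_\infty$ and
$$
\tilde A_3=A_3+d^{-1}(A_1A_2)^{-1}\bar A_3 .
$$
Then $\det\tilde A_3=1$. The triple $(A_1,A_2,\tilde A_3)$ has $\tilde G_3=G_3+G_3^{-1}$, $\tilde G_\infty=G_\infty+G_\infty^{-1}$, $\tilde x_3=x_3$ and
$$
\tilde x_1=x_1+x_2/d,\qquad \tilde x_2=x_2-(\partial_1\phi-x_1)/d .
$$
Hence $\{\tilde x_3,\tilde x_1\}=\partial_2\phi-\partial_1\phi/d$, which equals $\partial\Phi_{111}/\partial x_2$ evaluated on the new variables. Lemma \ref{one} gives the other two brackets. The map is injective because the four parameters are algebraically independent and central, while $\{\tilde x_3,\tilde x_1\}\ne0$.
\end{remark}

\appendix
\section{Comparison with shear coordinates}

In \cite{CMR} the bracket is defined on the trivalent fat graph dual to $T$. This graph has a loop in each monogon, and the open edge dual to a boundary arc is led to the cusp at which that arc ends. Each edge $e$ carries a coordinate $Z_e$. Each vertex contributes $1$ to $\{Z_e,Z_f\}$, and $-1$ to $\{Z_f,Z_e\}$, whenever $f$ follows $e$ clockwise. The holonomy of a path is, up to sign, the product of the matrices $X_e=w(z_e)$, $z_e=\exp(Z_e/2)$, for its edges, with $R=\left(\begin{smallmatrix}1&1\\-1&0\end{smallmatrix}\right)$ or $L=R^2$ inserted at each right or left turn. The coordinate $Z$ of a loop is central, and $G_h=\pm2\cosh(Z/2)$. It remains to check \eqref{cluster} for this bracket.

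An arc $\alpha\in T$ is homotopic to the following edge path $e_0,\dots,e_m$. It leaves its first cusp along the open edge, turns right until it has crossed $\alpha$ along the dual edge $e_r$, and then turns left until it reaches the second cusp. Since
$$
RX_e=\begin{pmatrix}z_e^{-1}&-z_e\\0&z_e\end{pmatrix},\qquad
LX_e=\begin{pmatrix}z_e^{-1}&0\\-z_e^{-1}&z_e\end{pmatrix},
$$
we get $\lambda_\alpha=\pm z_{e_0}\cdots z_{e_m}$.

Write $\partial_e=\partial/\partial Z_e$. A vertex at which the path turns right from $e$ to $f$ contributes $\partial_e-\partial_f$ to $\{Z_e+Z_f,\cdot\,\}$, and a left turn contributes $\partial_f-\partial_e$. The sum telescopes:
$$
\{2\log\lambda_\alpha,\cdot\,\}=\partial_{e_0}+\partial_{e_m}-2\partial_{e_r}.
$$
Apply this to $2\log\lambda_\beta$, where $\beta\ne\alpha$. The path of $\beta$ uses the open edge at a cusp once for each end of $\beta$ there. It uses $e_r$ once for each pair of ends $a<b$ of $\alpha$ and $\beta$ in a common window. The result is the number of all pairs of ends in a common window, minus twice the number of those with $a<b$. This is $\sigma(\alpha,\beta)$, which proves \eqref{cluster}.

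\end{document}
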